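\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\as}{\operatorname{asdim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\Gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assertion}{Assertion}
\title{On asymptotic dimension of groups acting on real trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main result of the paper is this estimate.

\smallskip
\noindent\textbf{Theorem.} \emph{Let a group $G$ act by isometries on an
$\R$-tree. Suppose that the stabilizers of points have $\as\le n$, the
stabilizers of arcs have $\as\le e$, and at most $k$ short translations with
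rationally independent lengths run along any one arc. Then
$\as G\le\max\{n,\,e+2,\,e+k\}$.}
\smallskip

No stability of the action is assumed, and each of the three terms is needed.
It follows that a finitely presented group acting on an $\R$-tree has finite
asymptotic dimension exactly when its point stabilizers have bounded asymptotic
dimension. We show that this is false for finitely generated groups. We also
obtain the estimate $\max\{n,e+\rank\Lambda\}$ for $\Lambda$-trees.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gr} defined asymptotic dimension as a large scale counterpart of
covering dimension. For a metric space $X$ the inequality $\as X\le n$ means
that, however large $r$ is, $X$ is a union of $n+1$ sets, each of which splits
into uniformly bounded parts lying more than $r$ apart. The word metrics of the
finite generating sets of a group $G$ all give the same value $\as G$. For an
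arbitrary group one takes the supremum over its finitely generated subgroups
\cite{DS}. Much of the interest in this invariant comes from Yu's proof of the
Novikov conjecture for groups that have a finite classifying space and finite
asymptotic dimension \cite{Yu}.

Bell and Dranishnikov showed that amalgams and HNN extensions of finite
dimensional groups are finite dimensional \cite{BD1}. They then proved that a
finite graph of groups raises the dimension of the vertex groups by at most one,
and proposed $\max\{\as A,\as B,\as C+1\}$ as the dimension of $A*_CB$
\cite{BD2}. Dranishnikov established this number as an upper bound \cite{Dr}.
The corresponding bound is due to Mackay and Sisto for HNN extensions
\cite{MaS} and to Tselekidis for finite graphs of groups \cite{Ts}.

All these results concern simplicial trees. The trees that come from
degenerating hyperbolic structures or from non-discrete valuations are
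$\R$-trees. Under stability hypotheses the Rips theory turns an action on an
$\R$-tree into a splitting of the group \cite{GLP,BF,Gu}, and the results above
can then be applied. Without stability there may be no splitting at all.
Minasyan \cite{Mi} found a finitely generated group with Serre's property FA
that acts on an $\R$-tree with finite arc stabilizers and no fixed point. The
Hurewicz-type theorem for actions \cite{BD3} does not help either. It asks for
the dimension of the sets $\{g: d(x_0,gx_0)\le R\}$, and these are assembled
from point stabilizers in finitely many steps only when the tree is discrete.

In this paper we estimate the asymptotic dimension for an arbitrary isometric
action on an $\R$-tree. The stabilizers alone do not suffice: there is a
finitely generated group of infinite asymptotic dimension all of whose point
stabilizers have dimension at most one (Theorem 5). The only further invariant
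needed is the number $k$ of independent short translations along an arc. With it
the estimate is
\[
\as G\le\max\{n,\;e+2,\;e+k\},
\]
where $n$ and $e$ bound the dimensions of the stabilizers of points and of arcs
(Theorem 1). For a $\Lambda$-tree we get $\max\{n,e+\rank\Lambda\}$
(Theorem 2), and the case $\Lambda=\Z$ contains the bounds quoted above. If the
arc stabilizers are finite, then $\as G=\max\{n,k\}$ for the least possible $n$
and $k$, unless both are at most one (Theorem 3). For a finitely presented group
no hypothesis on $k$ is needed for finiteness (Theorem 4). We do not have an
exact formula that covers all actions, and our method is limited to actions by
isometries.

The proof follows the point of the tree where the arcs from $x_0$ to the orbit
of a growing ball begin to separate. Where this point stands still, the group
looks like the leaf over a single point. Where it keeps moving, its steps have a
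definite length, and the group looks like a simplicial tree of leaves. The walls
between these regions are put at four very different radii, so that their union
has the same dimension as one of them.

\section{Asymptotic dimension of graphs}

All our graphs have bounded degree. They may be disconnected or uncountable. We
write $\dist$ for the path metric, which is infinite between components, and
$B_r(x)$ for a closed ball. The power $\G^r$ of a graph $\G$ joins distinct
vertices at distance at most $r$. The subgraph spanned by a set $A$ of vertices
is $\G[A]$, and $\G-A$ is the subgraph spanned by the complement of $A$. Each of
them carries its own path metric. By $\G^r[A]$ we mean $(\G^r)[A]$.

The \emph{clusters} of a coloring of the vertices are the components of the
subgraphs spanned by the color classes. A coloring is \emph{bounded} if its
clusters have uniformly bounded cardinality. Let $\chi(\G)$ be the least number
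of colors in a bounded coloring. Since the degree is bounded, Gromov's
definition takes the following form, familiar from \cite{BB}:
\[
\as\G\le n\quad\Longleftrightarrow\quad\chi(\G^r)\le n+1\ \text{ for all }r .
\]

A \emph{graph map} sends adjacent vertices to adjacent or equal vertices. We
call it \emph{regular} if for some $C$ it is at most $C$-to-one on every
component.

\begin{assertion}
If there is a regular map $\G\to\G'$, then $\chi(\G)\le\chi(\G')$ and
$\as\G\le\as\G'$.
\end{assertion}

\begin{proof}
Pull back a bounded coloring. Every new cluster is mapped at most $C$-to-one
into an old one. The same map is regular between the $r$-th powers.
\end{proof}

\begin{assertion}
Let $F$ be a function on the vertices of $\G$ whose fibers have uniformly
bounded cardinality. If $F$ takes at most $m+1$ values on every ball of radius
$m+1$, then $\chi(\G)\le m+1$.
\end{assertion}

\begin{proof}
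The sets $S_j(x)=F(B_j(x))$, $0\le j\le m+1$, increase and have between $1$ and
$m+1$ elements. So there is $j(x)\le m$ with $S_{j(x)}(x)=S_{j(x)+1}(x)$. Call
this set $S(x)$ and give $x$ the color $|S(x)|$. If $x$ and $x'$ are adjacent
and $j(x)\le j(x')$, then $S(x)\subset S_{j(x')+1}(x')=S(x')$. Hence $S$ is
constant on a cluster, and the cluster lies within distance $m$ of one fiber of
$F$.
\end{proof}

The next statement is the finite union theorem of \cite{BD1}, with the scales
made explicit.

\begin{assertion}
Let $A\cup B$ be the vertex set of $\G$. Suppose that $\G[A]$ has an
$m$-coloring with clusters of cardinality at most $D$, and that
$\chi(\G^{D+1}[B])\le m$. Then $\chi(\G)\le m$.

Consequently, if finitely many sets $A_i$ cover the vertices and
$\chi(\G^s[A_i])\le m$ for all $i$ and $s$, then $\as\G\le m-1$.
\end{assertion}

\begin{proof}
Use the second coloring on $B$ and the first on $A\setminus B$. On a simple
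monochromatic path, at most $D$ vertices lie between two consecutive vertices
from $B$. So the vertices of $B$ in a cluster belong to one cluster of the
second coloring, and the rest of the cluster is within distance $D$ of them. A
cluster that misses $B$ has at most $D$ vertices. For the last sentence apply
this successively to the graphs $\G^r[A_1\cup\dots\cup A_i]$.
\end{proof}

Let $f$ be a function on the vertices of $\G$. We denote by $\G^r_f$ the graph
obtained from $\G^r$ by deleting the edges whose ends have different values of
$f$. We write $\as f\le\ell$ if $\chi(\G^r_f)\le\ell+1$ for all $r$. This says
that the fibers of $f$ have asymptotic dimension at most $\ell$ uniformly. The
property passes to all subgraphs of powers of $\G$.

\section{Walls}

The following lemma is a form of Dranishnikov's Partition Theorem \cite{Dr}, and
its proof is a combinatorial version of the mapping cylinder argument of
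\cite{BD2}. We shall need two features of the statement. The wall $Z$ is
examined at one scale only, and its complement is measured in its own path
metric.

\begin{lemma}
For every $m\ge1$ there is $N=N(m)$ with the following property. If $Z$ is a set
of vertices of a graph $\G$ such that $\chi(\G^N[Z])\le m$ and
$\as(\G-Z)\le m$, then $\chi(\G)\le m+1$.
\end{lemma}

\begin{proof}
Put $\rho=m+1$, $R=(3m+2)\rho$ and $N=2R+2\rho$. Let $\delta(x)=\dist(x,Z)$ and
$W=\{x:\delta(x)\le R\}$. A nearest point map $\G^{2\rho}[W]\to\G^N[Z]$ is
regular, so $\G^{2\rho}[W]$ has a bounded coloring $c:W\to\{1,\dots,m\}$.

Call a vertex $x$ \emph{inner} if $x\in W$ and $\delta(x)<3\rho\,c(x)$, and
\emph{outer} otherwise. An outer vertex has $\delta\ge3\rho$, so a path of
length at most $2\rho$ that starts there misses $Z$. Join two outer vertices if
they lie in $W$, have the same color, and are at distance at most $2\rho$. The
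resulting components of the set of outer vertices will be called \emph{cells}.
A cell is a single vertex or lies in a cluster of $c$. Hence the diameters of
the cells in $\G-Z$ are bounded by some $D$.

Choose a representative in every cell and a bounded $(m+1)$-coloring $c'$ of
$(\G-Z)^{2D+2\rho}$. For an inner vertex $x$ let $F(x)$ be the cluster of $c$
that contains $x$. For an outer vertex let $F(x)$ be the cluster of $c'$ that
contains the representative of its cell. The fibers of $F$ have bounded
cardinality. By Assertion 2 it remains to count the values of $F$ on a ball $U$
of radius $\rho$.

Suppose that all vertices of $U$ are outer. The representatives of their cells
are then pairwise within $2D+2\rho$ in $\G-Z$. So $F$ takes at most one value on
$U$ for each color of $c'$.

Suppose that $U$ contains an inner vertex. Then $U\subset W$. For a color $i$ of
$c$, the inner vertices of $U$ of color $i$ lie in one cluster, and the outer
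ones lie in one cell. Both kinds can occur only if
$\min_U\delta<3\rho i\le\max_U\delta$. This holds for at most one $i$, because
$\delta$ varies by at most $2\rho$ on $U$. Again there are at most $m+1$ values.
\end{proof}

The Hurewicz-type theorem is known in greater generality \cite{BD3,BDLM}. The
case that we use follows quickly from Lemma 1.

\begin{proposition}
Let $f:\G\to\G'$ be a graph map with $\as f\le\ell$. Then
$\as\G\le\as\G'+\ell$.
\end{proposition}

\begin{proof}
Assume first that the components of $\G'$ have bounded cardinality. Number the
vertices in each of them, and let $A_i$ be the preimage of the vertices with
number $i$. Then $\G^s[A_i]\subset\G^s_f$, and $\as\G\le\ell$ by Assertion 3.

We now find numbers $r_p$, depending only on $p$ and $\ell$, such that
$\chi((\G')^{r_p})\le p+1$ implies $\chi(\G)\le p+\ell+1$. We have just seen
that $r_0=1$ will do. For $p\ge1$ put $m=p+\ell$, $N=N(m)$ and $r_p=Nr_{p-1}$.
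Take a bounded $(p+1)$-coloring of $(\G')^{r_p}$. Let $Z'$ be the union of the
first $p$ color classes and let $Z=f^{-1}(Z')$. The components of $\G'-Z'$ have
bounded cardinality, so $\as(\G-Z)\le\ell$. The inductive hypothesis applies to
$f:\G^N[Z]\to(\G')^N[Z']$ and gives $\chi(\G^N[Z])\le m$. By Lemma 1,
$\chi(\G)\le m+1$.

To finish, apply this to the maps $f:\G^r\to(\G')^r$.
\end{proof}

By a \emph{rooted tree} we mean a partially ordered set with a least element in
which the elements below any given one form a finite chain. The number of
elements strictly below an element is its \emph{height}. The next proposition is
the argument of \cite{BD2} with the group removed.

\begin{proposition}
Let $v$ be a function from the vertices of $\G$ to a rooted tree with
$\as v\le\ell$. Suppose that the values of $v$ at adjacent vertices are
comparable and that their heights differ by at most $M$. Then $\as\G\le\ell+1$.
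\end{proposition}

\begin{proof}
The function $v$ has a least value on every connected set of vertices. Indeed,
let $u$ be a value of least height on the set. If $v(x)\ge u$ and $x'$ is a
neighbor of $x$ in the set, then $v(x')$ is comparable with $v(x)$ and hence
with $u$. So $v(x')\ge u$.

Suppose that at most $H$ heights occur on each component. We claim that
$\chi(\G)\le\ell+1$. Let $B$ be the set of vertices at which $v$ takes the least
value on their component. At most $H-1$ heights occur on each component of
$\G-B$, and $\G^s[B]\subset\G^s_v$ for all $s$. The claim follows from
Assertion 3 by induction on $H$.

In general let $h(x)$ be the height of $v(x)$. This is a graph map to the $M$-th
power of the line $\Z$. By Proposition 1 it suffices to prove that
$\chi(\G^r_h)\le\ell+1$. Choose a vertex $y(x)\in B_r(x)$ at which $v$ is least
on this ball, and put $v'(x)=v(y(x))$. If $\dist(x,x')\le r$, then $v'(x)$ and
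$v'(x')$ both lie below $v(x)$ and so are comparable. At most $rM+1$ heights of
$v'$ occur on a component of $\G^r_h$. The map $y$ is regular from $\G^s_{v'}$
to $\G^{s+2r}_v$, so $\as v'\le\ell$. Thus the claim applies to $\G^r_h$ and
$v'$.
\end{proof}

\section{Groups acting on real trees}

Let a group $G$ act by isometries on an $\R$-tree $(T,d)$. We refer to \cite{Ch}
for the elementary facts. Arcs are always non-degenerate, and the stabilizer of
an arc is its pointwise stabilizer. An isometry $g$ without fixed points
translates a line, its axis, by a length $\lambda(g)>0$. In particular, suppose
that an isometry slides an arc $J$ along a longer arc by an amount strictly
between $0$ and the length $|J|$. Then this amount is its translation length,
and its axis contains $J$.

We say that $g$ \emph{shifts} an arc $I$ if $I$ lies on the axis of $g$ and
$\lambda(g)\le|I|/3$. The \emph{local rank} of the action is the supremum of the
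numbers $q$ such that some arc is shifted by $q$ elements whose translation
lengths are linearly independent over $\Q$. We call the action \emph{rational}
if, for some point $x_0$, all the distances $d(x_0,gx_0)$ are rational multiples
of one number. Actions on simplicial trees are rational. For an action of local
rank $k$ we put
\[
w=\begin{cases}1&\text{if the action is rational,}\\
\max\{k,2\}&\text{otherwise.}\end{cases}
\]

Assume now that $G$ is finitely generated, with word norm $\|\ \|$. Fix a base
point $x_0\in T$, chosen as above in the rational case. Let $K_s$ be the convex
hull of the points $hx_0$ with $\|h\|\le s$. This is a finite tree. A
\emph{direction} at a point $t$ is a component of $T\setminus\{t\}$. For a
finite tree $K$ let $D(K)$ be the set of those directions at points of $K$ that
meet $K$.

For $K=K_s$ and $r\ge1$ we define two graphs. The vertices of $P(K,r)$ are the
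pairs $(g,t)$ with $g\in G$ and $t\in gK$. The vertices of $L(K,r)$ are the
pairs $(g,\theta)$ with $g\in G$ and $\theta\in D(gK)$. In both graphs two
distinct pairs are adjacent if their second entries agree and their first
entries satisfy $\|g^{-1}g'\|\le r$. The pairs with a given second entry form
the \emph{leaf} over that point or direction. The leaves take the place of the
cosets of vertex groups and edge groups.

\begin{lemma}
Let $m\ge1$. Suppose that $\as P(K_s,r)\le m$ and $\as L(K_s,r)\le m-1$ for all
$s$ and $r$. Then $\as G\le m$.
\end{lemma}

\begin{proof}
Fix $r$ and let $\G$ be the $r$-th power of the Cayley graph. Distances and
balls in $G$ are taken in $\G$. We show that $\chi(\G)\le m+1$ by constructing a
wall $Z$ as in Lemma 1. Let $N=N(m)$.

Order $T$ by putting $t\le t'$ if $t\in[x_0,t']$. For $g\in G$ and $j\ge0$ let
$a_j(g)$ be the greatest lower bound of the points $g'x_0$ with $g'\in B_j(g)$.
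The convex hull of these points is $gK_{jr}$, and $a_j(g)$ is its least point.
Comparing balls, we get
\begin{equation}\label{inter}
a_{j+s}(g)\le a_j(g')\qquad\text{whenever }\dist(g,g')\le s .
\end{equation}
In particular $a_0(g)\ge a_1(g)\ge\cdots$.

\smallskip
\emph{The wall.} For an even number $c\ge2$ put
\begin{align*}
Z^+(c)&=\{g: a_{c-1}(g)\ne a_c(g)=a_{2c}(g)\},\\
Z^-(c)&=\{g: a_{c/2}(g)=a_c(g)\ne a_{c+1}(g)\}.
\end{align*}
On $Z^+(c)$ let $\theta(g)$ be the direction at $a_c(g)$ that contains
$a_{c-1}(g)$. On $Z^-(c)$ let $\theta(g)$ be the direction at $a_c(g)$ that
contains $a_{c+1}(g)$. In both cases $\theta(g)\in D(gK_{(c+1)r})$.

Let $g$ and $g'$ lie in the same one of these two sets, with
$\dist(g,g')\le c/2$. We claim that $\theta(g)=\theta(g')$. In $Z^+(c)$ we have
$a_c(g)=a_{2c}(g)\le a_c(g')$ by \eqref{inter}. In $Z^-(c)$ we have
$a_c(g)\le a_{c/2}(g')=a_c(g')$. By symmetry $a_c(g)=a_c(g')$ in either case. In
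$Z^-(c)$ both directions contain $x_0$. In $Z^+(c)$ both contain $g'x_0$, since
this point lies above $a_{c-1}(g)$ and above $a_{c-1}(g')$. This proves the
claim. So $g\mapsto(g,\theta(g))$ embeds $\G^{c/2}[Z^\pm(c)]$ in
$L(K_{(c+1)r},cr)$, and
\begin{equation}\label{wall}
\chi\bigl(\G^{c/2}[Z^\pm(c)]\bigr)\le m .
\end{equation}

We choose even numbers $c_1<c_2<c_3<c_4$ one after another and put
\[
Z_1=Z^+(c_1),\quad Z_2=Z^-(c_2),\quad Z_3=Z^+(c_3),\quad Z_4=Z^-(c_4).
\]
Take $c_1=2N$, so that $\chi(\G^N[Z_1])\le m$ by \eqref{wall}. Suppose that
$\G^N[Z_1\cup\dots\cup Z_i]$ has an $m$-coloring with clusters of cardinality at
most $D_i$. Take $c_{i+1}\ge\max\{2c_i,\,2N(D_i+1)\}$. By \eqref{wall} and
Assertion 3, the graph $\G^N[Z_1\cup\dots\cup Z_{i+1}]$ has a bounded
$m$-coloring. Thus $Z=Z_1\cup\dots\cup Z_4$ satisfies $\chi(\G^N[Z])\le m$.

It remains to prove that $\as(\G-Z)\le m$. Put
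\[
Y=\{g: a_{c_1}(g)\ne a_{c_2}(g)\ \text{ and }\ a_{c_3}(g)\ne a_{c_4}(g)\}.
\]

\smallskip
\emph{The components of $\G-Z$ not contained in $Y$.} Let $g\notin Z$ and
$a_{c_1}(g)=a_{c_2}(g)=t$. Since $c_2\ge2c_1$ and $g\notin Z_1\cup Z_2$, we also
have $a_{c_1-1}(g)=a_{c_2+1}(g)=t$. For a neighbor $g'$ of $g$, inequality
\eqref{inter} gives
\[
t=a_{c_2+1}(g)\le a_{c_2}(g')\le a_{c_1}(g')\le a_{c_1-1}(g)=t .
\]
So $a_{c_1}=a_{c_2}=t$ on the whole component of $g$ in $\G-Z$. The same holds
with $c_3,c_4$ in place of $c_1,c_2$. Hence every component not contained in $Y$
embeds in one leaf of $P(K_{c_4r},r)$. By Assertion 1 the union of these
components has $\as\le m$.

\smallskip
\emph{The graph $\G[Y]$.} Let $g\in Y$. Since $a_{c_4}(g)<a_{c_3}(g)$, there is
$h$ with $\|h\|\le c_4r$ such that $ghx_0\not\ge a_{c_3}(g)$. Let $j\le c_3$.
Then $ghx_0\not\ge a_j(g)$, while every point of $gK_{jr}$ is $\ge a_j(g)$. So
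every arc from $ghx_0$ to $gK_{jr}$ passes through $a_j(g)$. In other words,
$g^{-1}a_j(g)$ is the projection of $hx_0$ to $K_{jr}$. There are only finitely
many such projections. Hence there is $\eta>0$ with
\begin{equation}\label{eta}
d\bigl(a_{c_1}(g),a_{c_2}(g)\bigr)\ge\eta\qquad\text{for all }g\in Y .
\end{equation}

The points of $T$ whose distance from $x_0$ is a multiple of $\eta$ form a
rooted tree. For $g\in Y$ let $v(g)$ be the greatest of these points with
$v(g)\le a_{c_1}(g)$. By \eqref{eta} we have $a_{c_2}(g)<v(g)$. So the direction
at $v(g)$ that contains $x_0$ belongs to $D(gK_{c_2r})$. It follows that
$(\G[Y])^s_v$ embeds in $L(K_{c_2r},rs)$ for every $s$, and $\as v\le m-1$. If
$g,g'\in Y$ are adjacent, then $v(g)$ and $v(g')$ both lie below $gx_0$, and
both lie in $gK_{(c_2+1)r}$. So they are comparable and at a uniformly bounded
distance. Proposition 2 gives $\as\G[Y]\le m$.

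The remaining components of $\G-Z$ form a subgraph of $\G[Y]$. Thus
$\as(\G-Z)\le m$, and Lemma 1 applies.
\end{proof}

The dimension of the leaves is estimated in the next section (Lemma 3). That
estimate and Lemma 2, applied to each finitely generated subgroup, give our main
result.

\begin{theorem}
Let a group $G$ act by isometries on an $\R$-tree with local rank $k$. Suppose
that all point stabilizers have $\as\le n$ and all arc stabilizers have
$\as\le e$. Then
\[
\as G\le\max\{n,\;e+2,\;e+k\}.
\]
If the action is rational, then $\as G\le\max\{n,e+1\}$.
\end{theorem}

\section{Leaves}

In this section $G$ is finitely generated, $w$ is finite, and $K$ is one of the
trees $K_s$. Let $\Sigma_r\subset K$ consist of the branch points of $K$ and the
endpoints of the subtrees $K\cap hK$ with $\|h\|\le r$. A subtree that is a
single point counts as its own endpoint. The set $\Sigma_r$ is finite. We call
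the components of $K\setminus\Sigma_r$ the \emph{edges} of $K$. If $\|h\|\le r$
and $h$ maps one point of an edge into $K$, then it maps the whole edge into
$K$, because $K\cap h^{-1}K$ has no endpoint on the edge.

The \emph{orbit graph} $O(K,r)$ has the vertex set $D(K)$. Distinct directions
$\delta$ and $\delta'$ are adjacent if $\delta'=h\delta$ for some $h$ with
$\|h\|\le r$. The idea of the next proof is borrowed from the theory of finite
systems of isometries \cite{GLP}: an orbit that avoids the ends of the domains
can return close to itself only by a short translation.

\begin{proposition}
$\as O(K,r)\le w-1$.
\end{proposition}

\begin{proof}
The $s$-th power of $O(K,r)$ is a subgraph of $O(K,rs)$. So it suffices to show,
for each $r$, that $O=O(K,r)$ has $\chi(O)\le w$.

Let the action be rational. We may assume that all distances in the orbit of
$x_0$ lie in $\Q$. A point $y\in K$ lies on $[x_0,z]$ for one of the finitely
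many orbit points $z$ that span $K$. If $p$ is the median of $x_0$, $z$ and
$h^{-1}x_0$, then
\[
d(x_0,hy)=d(h^{-1}x_0,p)+|d(x_0,y)-d(x_0,p)| .
\]
The numbers $d(h^{-1}x_0,p)$ and $d(x_0,p)$ are rational, and for $\|h\|\le r$
they have a common denominator $q$. Hence the distance from $x_0$ to the base
point of a direction is constant on each component of $O$, up to sign and modulo
$\frac1q\Z$. So the components have bounded cardinality, and $\chi(O)\le1$.

Now let $w=\max\{k,2\}$ and $N=N(w-1)$. Choose $\epsilon>0$ such that for all
$\sigma,\sigma'\in\Sigma_r$ and $\|h\|\le Nr$ either $h\sigma=\sigma'$ or
$d(h\sigma,\sigma')>2\epsilon$. Let $Z\subset D(K)$ be the set of directions
based within distance $\epsilon$ of $\Sigma_r$. Suppose that $y$ and $hy$ are
within $\epsilon$ of $\sigma$ and $\sigma'$ respectively, where $\|h\|\le Nr$.
Then $h\sigma=\sigma'$, and so $d(y,\Sigma_r)=d(hy,\Sigma_r)$. Thus the distance
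to $\Sigma_r$ is constant on each component of $O^N[Z]$. These components
therefore have bounded cardinality, and $\chi(O^N[Z])\le1\le w-1$. By Lemma 1 it
remains to prove that $\as(O-Z)\le w-1$.

Identify the edges of $K$ isometrically with disjoint intervals in $(0,\infty)$.
For a direction $\delta\notin Z$ based at $y$ put $u(\delta)=y$ if $\delta$
points to the right and $u(\delta)=-y$ if it points to the left. The function
$u$ is injective and bounded. The interval $J(y)=[y-\epsilon,y+\epsilon]$ lies
in an edge. If $\delta$ and $h\delta$ are vertices of $O-Z$ with $\|h\|\le r$,
then $h$ maps $J(y)$ into $K$ and hence onto $J(hy)$. Between two given edges
$h$ acts by a formula $y\mapsto\pm y+b$, and then $u(h\delta)-u(\delta)=\pm b$.
Only finitely many constants $b$ occur. Let $\Lambda_0\subset\R$ be the group
that they generate, with the corresponding word metric. On each component of
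$O-Z$ the function $u$ is an injective $1$-Lipschitz map to a coset of
$\Lambda_0$.

Divide the vertices of $O-Z$ into finitely many non-empty sets $A_i$ such that
$u(A_i)$ has diameter at most $\epsilon/3$ in $\R$. The directions in $A_i$ are
based in one edge and point the same way. Let $I_i$ be the arc of length
$\epsilon$ centered at the base point of one of them. Take distinct
$\delta,\delta'\in A_i$ in one component of $O-Z$, based at $y$ and $y'$. The
product $h$ of the group elements along a path from $\delta$ to $\delta'$ maps
$J(y)$ onto $J(y')$ and $\delta$ to $\delta'$. So it slides $J(y)$ by $y'-y$.
Since $I_i\subset J(y)$ and $|y'-y|\le\epsilon/3$, the element $h$ shifts $I_i$.

It follows that all such differences $u(\delta)-u(\delta')$ generate a subgroup
$\Lambda_i\subset\Lambda_0$ of rank at most $k$. The part of $A_i$ in any one
component is mapped by $u$ into a translate of
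$S_i=\Lambda_i\cap[-\epsilon,\epsilon]$. If $\Lambda_i\ne0$, the inclusion
$\Lambda_i\subset\R$ extends to a non-zero linear form on $\Lambda_i\otimes\R$,
and $S_i$ lies in a bounded neighborhood of its kernel. So
$\as S_i\le\max\{k-1,0\}\le w-1$ in the word metric of $\Lambda_0$. By
Assertion 1, $\chi((O-Z)^s[A_i])\le w$ for all $s$. Assertion 3 now gives
$\as(O-Z)\le w-1$.
\end{proof}

\begin{lemma}
Suppose that all point stabilizers have $\as\le n$ and all arc stabilizers have
$\as\le e$. Then
\[
\as L(K,r)\le e+w-1,\qquad \as P(K,r)\le\max\{n,\,e+w-1\}.
\]
\end{lemma}

\begin{proof}
The formula $f(g,\theta)=g^{-1}\theta$ defines a graph map from $L=L(K,r)$ to
$O(K,r)$. Suppose that $(g,\theta)$ and $(g',\theta)$ are adjacent in $L^s_f$
and have the image $\delta$. Then $g^{-1}g'$ fixes $\delta$ and has norm at most
$rs$. So a component of $L^s_f$ embeds in the Cayley graph of the group
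generated by the elements of norm at most $rs$ that fix $\delta$. For a given
$s$ there are finitely many such Cayley graphs. An isometry that fixes a
direction fixes an initial segment of every arc entering it. Hence each of these
groups fixes an arc and has $\as\le e$. So $\as f\le e$, and the first
inequality follows from Propositions 1 and 3.

For the second inequality it suffices to bound $\chi(P)$ for $P=P(K,r)$ and
every $r$. Let $A$ be the set of vertices $(g,t)$ with $g^{-1}t\notin\Sigma_r$.
For such a vertex $D(gK)$ contains exactly two directions at $t$. If
$(g',t)\in A$ is a neighbor, then $g'^{-1}g$ maps the edge through $g^{-1}t$
into $K$, so $D(g'K)$ contains the same two directions. Hence every component of
$P[A]$ embeds in $L(K,r)$, and $\chi(P[A])\le e+w$.

The other vertices form finitely many sets
$B_\sigma=\{(g,g\sigma):g\in G\}$, $\sigma\in\Sigma_r$. Every component of
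$P^s[B_\sigma]$ embeds in the Cayley graph of the group generated by the
elements of norm at most $rs$ that fix $\sigma$. So
$\chi(P^s[B_\sigma])\le n+1$ for all $s$. Adding these sets to $A$ one at a time
by Assertion 3, we get $\chi(P)\le\max\{n+1,e+w\}$.
\end{proof}

Lemma 2 now applies with $m=\max\{n,e+w\}$, and Theorem 1 is proved.

\section{Consequences and examples}

We begin with trees over an ordered abelian group $\Lambda$. Here
$\rank\Lambda=\dim_\Q(\Lambda\otimes\Q)$.

\begin{theorem}
Let $G$ act by isometries on a $\Lambda$-tree $T$. Suppose that the stabilizers
of points have $\as\le n$ and the pointwise stabilizers of non-degenerate
segments have $\as\le e$. Then $\as G\le\max\{n,\,e+\rank\Lambda\}$.
\end{theorem}

\begin{proof}
We use induction on $q=\rank\Lambda<\infty$, the case $q=0$ being trivial. Let
$\Lambda'$ be the largest proper convex subgroup of $\Lambda$, and let $q'<q$ be
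its rank. The group $\Lambda/\Lambda'$ embeds in $\R$. Identify the points of
$T$ whose distance lies in $\Lambda'$. The classes are $\Lambda'$-trees, and the
quotient $\bar T$ is a $\Lambda/\Lambda'$-tree. It embeds equivariantly in an
$\R$-tree $T_\R$ which is its convex hull \cite{Ch}. The branch points of $T_\R$
are medians of points of $\bar T$, so they lie in $\bar T$. The translation
lengths in $T_\R$ lie in $\Lambda/\Lambda'$, and the action is rational if
$q-q'=1$. Hence $w\le q-q'$.

Let $H$ be a finitely generated group that fixes an arc of $T_\R$. Extend the
arc to a segment with endpoints in $\bar T$. The part of this segment fixed by
$H$ ends at endpoints of the segment or at branch points. So $H$ preserves two
distinct classes. Take points $x$ and $y$ in these classes and put
$\tau(h)=d(hx,y)-d(x,y)\in\Lambda'$. This number does not change when $y$ moves
in its class, and therefore $\tau$ is a homomorphism. If $\tau(h)=0$, then $h$
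fixes every point $z\in[x,y]$ with $d(x,z)\ge d(x,hx)$ and $d(z,y)\ge d(y,hy)$.
So every finitely generated subgroup of the kernel fixes a non-degenerate
segment. The image of $\tau$ is free abelian of rank at most $q'$, and
Proposition 1 gives $\as H\le e+q'$.

The stabilizer of a point of $\bar T$ acts on a $\Lambda'$-tree, so it has
$\as\le\max\{n,e+q'\}$ by induction. Any other point of $T_\R$ has two
directions. Its stabilizer has a subgroup of index at most two whose finitely
generated subgroups fix arcs, so it has $\as\le e+q'$. Theorem 1 for $T_\R$
completes the proof.
\end{proof}

The next two theorems use the fact that the translations in the definition of
local rank can be made arbitrarily short.

\begin{proposition}
Suppose that an arc $I$ is shifted by $q\ge2$ elements with independent
translation lengths, and let $I'$ be the middle third of $I$. Then for every
$\epsilon>0$ there are $q$ elements that slide $I'$ along $I$ by independent
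amounts of absolute value less than $\epsilon$.
\end{proposition}

\begin{proof}
The given lengths $\lambda_i$ generate a dense subgroup of $\R$ of rank $q$. It
is generated by its elements of absolute value less than
$\min\{\epsilon,|I|/3\}$, so $q$ of these are independent. Write such an element
$\lambda$ as a sum of terms $\pm\lambda_i$. As long as possible, take next a
negative term if the partial sum is non-negative and a positive term otherwise.
The remaining terms then have one sign. All partial sums stay in
$[-|I|/3,|I|/3]$. Hence the corresponding product of the given elements and
their inverses keeps $I'$ inside $I$ at every step, and it slides $I'$ by
$\lambda$.
\end{proof}

\begin{theorem}
Let $G$ act by isometries on an $\R$-tree with finite arc stabilizers and local
rank $k$. Let $n$ be the supremum of the asymptotic dimensions of the point
stabilizers. Then
\[
\max\{n,k\}\le\as G\le\max\{n,k,2\}.
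\]
In particular $\as G=\max\{n,k\}$ unless $n\le1$ and $k\le1$.
\end{theorem}

\begin{proof}
The upper bound is Theorem 1, and clearly $\as G\ge n$. We show that
$\as G\ge q$ for every positive integer $q\le k$. For $q=1$ this holds because
$G$ has an element of infinite order. For $q\ge2$ take $I'=[-a,a]$ as in
Proposition 4. For $a/2\le s\le a$ the stabilizers of the arcs $[-s,s]$ form a
decreasing family of finite groups. So they are all equal to one group $H$ for
$s$ in some interval $[s_0,s_1]$ with $s_0<s_1$.

Let $h_1,\dots,h_q$ slide $I'$ by independent amounts of absolute value less
than $(s_1-s_0)/5$. The groups $h_iHh_i^{-1}$ and the commutators $[h_i,h_j]$
fix $[-s_0,s_0]$, so they lie in $H$. Thus $H$ is normal in
$E=\langle H,h_1,\dots,h_q\rangle$, and $E/H$ is abelian. The $h_i$ commute on
the subtree fixed by $H$, and so they have a common axis. Translation along this
axis maps $E/H$ onto a group of rank $q$. Hence $\as G\ge\as E\ge q$.
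\end{proof}

The orders of the arc stabilizers in Theorem 3 need not be bounded. So it covers
the action constructed in \cite{Mi}.

\begin{theorem}
Let a finitely presented group $G$ act by isometries on an $\R$-tree $T$. Then
$\as G<\infty$ if and only if the asymptotic dimensions of the point stabilizers
are bounded.
\end{theorem}

\begin{proof}
The condition is clearly necessary. For the converse we use the standard
resolution of the action \cite{BF,LP}. It is an $\R$-tree $T_0$ whose point and
arc stabilizers fix points and arcs of $T$. We recall the construction and check
that $T_0$ has finite local rank. Theorem 1 for $T_0$ then finishes the proof.

Let $G$ act freely and cocompactly on a simply connected simplicial $2$-complex
$X$. Choose an equivariant map $f:X\to T$ that is linear on the edges and
collapses each triangle onto a tripod in the usual way. Discard the countably
many points of $f(X)$ that are images of vertices or branch points of $f(X)$.
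The components of the preimages of the remaining points are tracks in the sense
of \cite{Du}. They are pairwise disjoint, each of them meets an edge at most
once, and each separates $X$ into two components. The tracks that meet an edge
are parametrized by the image of that edge, up to a countable set. The
parameters of the tracks that meet two given edges form a countable union of
intervals, again up to a countable set. So length in $T$ defines a $G$-invariant
measure on the set of tracks.

For points $x,y$ of the $1$-skeleton let $d_0(x,y)$ be the measure of the set of
tracks that separate them. As the tracks are disjoint and connected, they
realize at most one of the three splittings of four given points into two pairs.
So $d_0$ is $0$-hyperbolic. The associated metric space $T_0$ is path connected,
and hence it is an $\R$-tree \cite{Ch}. If a remaining point $t$ separates
$f(x)$ from $f(y)$, then a path from $x$ to $y$ in the $1$-skeleton crosses some
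track over $t$ an odd number of times. So $f$ induces an equivariant
$1$-Lipschitz map $T_0\to T$, which is isometric on the image of every edge.
Every arc of $T_0$ is covered by the images of finitely many edges. This proves
the statement about stabilizers.

Let $\Lambda_0\subset\R$ be generated by the finitely many lengths of the images
of edges. Parametrize each edge with non-degenerate image by length in $T$ from
one of its ends. When a track crosses a triangle, its parameter changes by
$s\mapsto\pm s+b$ with $b\in\Lambda_0$.

Suppose that $q\ge2$ elements with independent lengths shift an arc of $T_0$. By
Proposition 4 there are an edge $\alpha$ and $q$ elements that slide an arc in
the image of $\alpha$ along this image by small independent amounts. Let $g$ be
one of them and let $\lambda$ be its amount. Then
$d_0(g\alpha(s),\alpha(s+\lambda))=0$ for all $s$ in some interval $[s_1,s_2]$
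with $s_1<s_2$. Almost every track that separates $\alpha(s_1+\lambda)$ from
$\alpha(s_2+\lambda)$ therefore separates $g\alpha(s_1)$ from $g\alpha(s_2)$, and
so it meets $g\alpha$. Since $f$ is constant on a track, it follows that
$\alpha(s+\lambda)$ and $g\alpha(s)$ lie on one track for almost every
$s\in[s_1,s_2]$. For these $s$ we get $s+\lambda\in\pm s+\Lambda_0$. The minus
sign is possible for only countably many $s$, so $\lambda\in\Lambda_0$. Hence
$q\le\rank\Lambda_0$.
\end{proof}

Finite presentability cannot be weakened to finite generation.

\begin{theorem}
There is a finitely generated group $G$ with $\as G=\infty$ that acts by
isometries on an $\R$-tree in such a way that every point stabilizer has
$\as\le1$.
\end{theorem}

\begin{proof}
Let $\Lambda\subset\R$ be a countable subgroup of infinite rank with
$1\in\Lambda$. Write the elements of the group algebra $\F_2[\Lambda]$ as sums
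of monomials $t^\lambda$. The least exponent defines a valuation $\nu$ on its
field of fractions. The group $SL_2$ of this field acts on an $\R$-tree $T$.
Every element with a fixed point has $\nu(\tr)\ge0$, and every conjugate in
$GL_2$ of the subgroup of matrices over the valuation ring fixes a point
\cite{MS1,Ch}.

Let $U$ and $U'$ be the groups generated by the matrices
\[
u_\lambda=\begin{pmatrix}1&t^\lambda\\0&1\end{pmatrix}
\qquad\text{and}\qquad
u'_\lambda=\begin{pmatrix}1&0\\t^{-\lambda}&1\end{pmatrix}
\]
respectively, where $\lambda\in\Lambda\cap[0,1]$. They are countably infinite
elementary abelian $2$-groups. The entries of $U$ lie in the valuation ring, and
so do those of $U'$ after conjugation by a diagonal matrix. Hence $U$ and $U'$
fix points $p$ and $p'$ of $T$. Put $H=\langle U,U'\rangle$. The product
$u_\lambda u'_\lambda u_\lambda u_0u'_0u_0$ is the diagonal matrix with entries
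$t^\lambda$ and $t^{-\lambda}$. So $H$ contains a copy of $\Lambda$, and
$\as H=\infty$.

We claim that a finitely generated subgroup $H_0\subset H$ with a fixed point in
$T$ has $\as H_0\le1$. The traces of its elements are integer polynomials in
finitely many of these traces \cite{CS}, and they all have $\nu\ge0$. So they
lie in a ring $\F_2[t^{\lambda_1},\dots,t^{\lambda_s}]$ with all
$\lambda_i>0$. Take a finitely generated subgroup $\Lambda_0\ne0$ of $\Lambda$
that contains the $\lambda_i$ and satisfies $H_0\subset SL_2(\F_2[\Lambda_0])$.
By rational approximation there is a non-zero homomorphism
$\phi:\Lambda_0\to\Z$ with all $\phi(\lambda_i)>0$. Give $t^\lambda$ the degree
$\phi(\lambda)$. Minus the top degree is a discrete valuation on the field of
fractions of $\F_2[\Lambda_0]$, and $H_0$ acts without inversions on its
simplicial tree. An element of $H_0$ with a fixed point in this tree has a trace
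of degree at most $0$. So the trace is $0$ or $1$, and the order of the element
is at most $3$. Periodic linear groups are locally finite \cite{We}. Hence all
stabilizers have $\as=0$, and the rational case of Theorem 1 proves the claim.

Identify $U$ and $U'$ with the base groups of two copies $A$ and $A'$ of the
lamplighter group $(\Z/2)\wr\Z$, which has $\as=1$. Put
\[
G=A*_UH*_{U'}A' .
\]
This group is generated by $A$ and $A'$, so it is finitely generated. It
contains $H$, so $\as G=\infty$. Take a copy $gT$ of $T$ for each coset $gH$ and
a point for each of the cosets $gA$ and $gA'$. For every $g\in G$ glue $gp$ to
$gA$ and $gp'$ to $gA'$. The pieces are glued in the pattern of the Bass--Serre
tree, so the result is an $\R$-tree with an isometric action of $G$. It is a
graph of actions in the sense of \cite{Gu}.

The pieces that contain a given point $z$ form a subtree of the Bass--Serre
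tree, and the stabilizer of $z$ acts on this subtree. The vertex stabilizers of
this action are conjugate into $A$, into $A'$, or into a point stabilizer of
$H$. So they have $\as\le1$. The edge stabilizers are locally finite. By
Theorem 2 the stabilizer of $z$ has $\as\le1$.
\end{proof}

None of the three terms in Theorem 1 can be lowered. The group $\Z^n*\Z$ has
dimension $n$ and acts on its Bass--Serre tree with trivial arc stabilizers. The
group $\Z^e\times\Z^k$ has dimension $e+k$. It acts on the line with kernel
$\Z^e$, through a free action of $\Z^k$. The fundamental group $\pi$ of a closed
orientable surface of genus two acts freely on an $\R$-tree \cite{MS2}. This
action has local rank at most one, since otherwise the proof of Theorem 3 would
give a copy of $\Z^2$ in $\pi$. The group $\Z^e\times\pi$ acts on the same tree
with all stabilizers equal to $\Z^e$, and its dimension is $e+2$.

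The estimate is not an equality in general, even for the amalgams considered in
\cite{BD2}. For $A=B=\Z^2*\Z$ and $C=\Z^2$ the group $A*_CB=\Z^2*\Z*\Z$ has
dimension $2$, while $\as C+1=3$.

The proof of Lemma 2 uses the metric of the tree only to bound the steps in $Y$
from above and below, the main point being \eqref{eta}. We do not know whether
the lemma remains true for actions on trees by homeomorphisms.

\begin{thebibliography}{BDLM}

\bibitem[BB]{BB} M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu,
F. Pirot and A. Scott, \emph{Asymptotic dimension of minor-closed families and
Assouad--Nagata dimension of surfaces}, J. Eur. Math. Soc. 26 (2024).

\bibitem[BD1]{BD1} G. Bell and A. Dranishnikov, \emph{On asymptotic dimension of
groups}, Algebr. Geom. Topol. 1 (2001), 57--71.

\bibitem[BD2]{BD2} G. Bell and A. Dranishnikov, \emph{On asymptotic dimension of
groups acting on trees}, Geom. Dedicata 103 (2004), 89--101;
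arXiv:math/0111087.

\bibitem[BD3]{BD3} G. Bell and A. Dranishnikov, \emph{A Hurewicz-type theorem
for asymptotic dimension and applications to geometric group theory}, Trans.
Amer. Math. Soc. 358 (2006), 4749--4764.

\bibitem[BDLM]{BDLM} N. Brodskiy, J. Dydak, M. Levin and A. Mitra, \emph{A
Hurewicz theorem for the Assouad--Nagata dimension}, J. London Math. Soc. 77
(2008), 741--756.

\bibitem[BF]{BF} M. Bestvina and M. Feighn, \emph{Stable actions of groups on
real trees}, Invent. Math. 121 (1995), 287--321.

\bibitem[Ch]{Ch} I. Chiswell, \emph{Introduction to $\Lambda$-trees}, World
Scientific, 2001.

\bibitem[CS]{CS} M. Culler and P. Shalen, \emph{Varieties of group
representations and splittings of $3$-manifolds}, Ann. of Math. 117 (1983),
109--146.

\bibitem[Dr]{Dr} A. Dranishnikov, \emph{On asymptotic dimension of amalgamated
products and right-angled Coxeter groups}, Algebr. Geom. Topol. 8 (2008),
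1281--1293.

\bibitem[DS]{DS} A. Dranishnikov and J. Smith, \emph{Asymptotic dimension of
discrete groups}, Fund. Math. 189 (2006), 27--34.

\bibitem[Du]{Du} M. Dunwoody, \emph{The accessibility of finitely presented
groups}, Invent. Math. 81 (1985), 449--457.

\bibitem[GLP]{GLP} D. Gaboriau, G. Levitt and F. Paulin, \emph{Pseudogroups of
isometries of $\R$ and Rips' theorem on free actions on $\R$-trees}, Israel J.
Math. 87 (1994), 403--428.

\bibitem[Gr]{Gr} M. Gromov, \emph{Asymptotic invariants of infinite groups},
Geometric Group Theory, vol. 2, Cambridge Univ. Press, 1993.

\bibitem[Gu]{Gu} V. Guirardel, \emph{Actions of finitely generated groups on
$\R$-trees}, Ann. Inst. Fourier 58 (2008), 159--211.

\bibitem[LP]{LP} G. Levitt and F. Paulin, \emph{Geometric group actions on
trees}, Amer. J. Math. 119 (1997), 83--102.

\bibitem[MaS]{MaS} J. Mackay and A. Sisto, \emph{Embedding relatively hyperbolic
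groups in products of trees}, Algebr. Geom. Topol. 13 (2013); arXiv:1207.3008.

\bibitem[Mi]{Mi} A. Minasyan, \emph{New examples of groups acting on real
trees}, J. Topol. 9 (2016); arXiv:1403.1149.

\bibitem[MS1]{MS1} J. Morgan and P. Shalen, \emph{Valuations, trees, and
degenerations of hyperbolic structures, I}, Ann. of Math. 120 (1984), 401--476.

\bibitem[MS2]{MS2} J. Morgan and P. Shalen, \emph{Free actions of surface groups
on $\R$-trees}, Topology 30 (1991), 143--154.

\bibitem[Ts]{Ts} P. Tselekidis, \emph{Asymptotic dimension of graphs of groups
and one-relator groups}, Algebr. Geom. Topol. 23 (2023); arXiv:1905.07925.

\bibitem[We]{We} B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer,
1973.

\bibitem[Yu]{Yu} G. Yu, \emph{The Novikov conjecture for groups with finite
asymptotic dimension}, Ann. of Math. 147 (1998), 325--355.

\end{thebibliography}

\end{document}
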